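\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\relu}{\mathrm{ReLU}}
\newcommand{\trrelu}{\mathrm{TrReLU}}
\newcommand{\nexp}{\textsc{NExpTime}}
\newcommand{\hist}{\mathrm{hist}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator*{\mean}{mean}

\title{Decidability of Graph Neural Networks with Mean Aggregation\\ via Convex History Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
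\maketitle

\begin{abstract}
We study verification of graph neural networks (GNNs) that average over neighbors instead of summing. We show that satisfiability of local GNNs with mean aggregation and piecewise linear activations is decidable, and \nexp-complete. This holds on undirected graphs, and on directed graphs with aggregation in both directions, where the same problem for sums is known to be undecidable. The proof gives an exact description, by linear inequalities, of the feature values that a vertex can take. We then show that the result lies at the border of decidability. A global mean readout makes satisfiability undecidable, and so does softmax attention. Using the mean together with the maximum makes it equivalent to Hilbert's tenth problem over the rationals.
\end{abstract}

\section{Introduction}

A graph neural network (GNN) attaches a vector of numbers to each vertex of a graph, and revises these vectors over a fixed number of layers. In each layer a vertex compresses the vectors of its neighbors into one, using an \emph{aggregation function}. It combines the result with its own vector and applies an \emph{activation function} such as $\relu$. A GNN that does only this is \emph{local}. Otherwise it also has a \emph{global readout}, which aggregates over the whole graph. Much of the theory concerns aggregation by summation, but many architectures in common use normalize. They take the mean of the neighbors~\cite{sage}, a mean weighted by softmax attention~\cite{gat}, or the mean side by side with the maximum~\cite{pna}.

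The basic verification question is \emph{satisfiability}, also called non-emptiness: does a given GNN accept some vertex of some graph? For sum aggregation, Benedikt, Lu and Tan~\cite{blt} mapped out when it is decidable. It is decidable for local GNNs with truncated $\relu$, whose features take finitely many values. With ordinary $\relu$ it is undecidable on undirected graphs, but decidable on directed graphs if information crosses edges in one direction only. The idea behind this last result is to consider the \emph{history} of a vertex, that is, the list of its feature vectors in all layers. They describe the set of possible histories exactly, one layer at a time, in linear arithmetic.

For mean aggregation the question has been open. The recent survey of Kuusisto and Lutz~\cite[Section 6.3]{kl} reports no earlier work on it, and shows decidability for the Heaviside activation, where features again take finitely many values. With $\relu$, truncated or not, there are two obstacles. A single mean already takes infinitely many values. And on undirected graphs each vertex influences the neighbors that influence it, which is what causes undecidability for sums.

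We settle the question by carrying the method of histories past both obstacles. Our results are as follows.
\begin{itemize}
\item \emph{Decidability with two-way aggregation.} For local GNNs with mean aggregation and arbitrary piecewise linear activations, the possible histories form a finite union of relatively open rational polyhedra. Satisfiability and equivalence are decidable. The main point is that the influence of a vertex on a neighbor's mean can be made arbitrarily small but not zero. What remains of this influence depends only on the signs of finitely many linear forms.
\item \emph{Exact complexity.} Satisfiability is \nexp-complete. The residual influence is enough to copy numbers with exponentially many digits across an edge.
\item \emph{Global constraints.} One global mean readout makes satisfiability undecidable. It is also undecidable whether a local GNN accepts all vertices of some graph. The latter holds even for truncated $\relu$, where the problem for sums is decidable.
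\item \emph{Other ways of averaging.} With softmax attention, satisfiability is undecidable already for local GNNs. With mean and maximum together, it is equivalent to the existence of rational solutions of Diophantine equations.
\end{itemize}

\paragraph{Organization.} Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:upper} describes history spaces and proves decidability. Section~\ref{sec:lower} proves the matching lower bound. Section~\ref{sec:undec} treats global constraints and attention, and Section~\ref{sec:max} treats mean with maximum. Section~\ref{sec:discuss} concludes.

\section{Related work}\label{sec:related}

\paragraph{Verification of GNNs.} The closest work is~\cite{blt}. We take three things from it: history spaces, the assembly of a tree from a sparse solution of a linear system, and multiplication by aggregating a common value over many children. Its description of history spaces is restricted to one-way aggregation. It has to be, given the undecidability results proved there. Further results on verification with sums appear in~\cite{sl,nsst,blpt,salzer}. The only decidability result we know for GNNs with mean aggregation is the one for Heaviside activations~\cite[Theorem 46]{kl}. Our upper bound covers that activation as well.

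\paragraph{Expressiveness of mean aggregation.} Sch\"onherr and Lutz~\cite{schlutz} relate GNNs with mean aggregation to modal logics. S\"alzer, Bergstr\"a{\ss}er and Lin show that a global mean readout can express certain polynomial counting properties; see the account in~\cite{fk}. These results concern what can be expressed, while ours concern what can be decided.

\paragraph{Probabilistic logics.} A mean over out-neighbors is an expectation in a Markov chain. One-way networks are therefore close to Riesz modal logic, whose equational theory Lucas and Mio proved decidable~\cite{lm}. The new part of our decidability result is the two-way case. Our observation that a neighbor's weight matters only through being positive has a counterpart in Lipman's theorem on finite-order consequences of common priors~\cite{lipman}. Chodil and Ku\v{c}era~\cite{ck} used convexity to force all successors in a Markov chain to agree, in proving finite satisfiability of PCTL undecidable. We use that idea in Sections~\ref{sec:lower} and~\ref{sec:global}. Transcendence of exponentials, which we use for attention, was applied to the separating power of GNNs by Khalife and Basu~\cite{kb}.

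\section{Preliminaries}\label{sec:prelim}

An \emph{$n$-graph} consists of a finite nonempty set $V$ of vertices, a set $E\subseteq V\times V$ of edges, and \emph{colors} $U_1,\dots,U_n\subseteq V$. It is \emph{undirected} if $E$ is symmetric. Let $\Delta=\{\out,\inc\}$ be the set of \emph{directions}, and let $\bar\delta$ be the opposite of $\delta$. We write $N_\out(v)$ and $N_\inc(v)$ for the out-neighbors and in-neighbors of $v$. Thus $u\in N_\delta(v)$ if and only if $v\in N_{\bar\delta}(u)$. Every aggregation over the empty set is $0$.

\paragraph{Graph neural networks.} We use the model of~\cite{blt} with means in place of sums.

\begin{definition}
A \emph{mean-GNN} $\cA$ with $L$ layers assigns \emph{features} $\xi^0(v),\dots,\xi^L(v)$ to each vertex of an $n$-graph. The vector $\xi^0(v)\in\{0,1\}^n$ lists the colors of $v$, and
\[
\xi^\ell(v)=f^\ell\Big(C^\ell\xi^{\ell-1}(v)+\sum_{\delta\in\Delta}A^\ell_\delta\mean_{u\in N_\delta(v)}\xi^{\ell-1}(u)+G^\ell\mean_{u\in V}\xi^{\ell-1}(u)+\mathbf b^\ell\Big).
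\]
The matrices and the vectors $\mathbf b^\ell$ are rational, and given in binary. The map $f^\ell$ applies a piecewise linear function to each entry. The GNN \emph{accepts} $v$ if the first entry of $\xi^L(v)$ is at least $1/2$.
\end{definition}

A piecewise linear function is given by a partition of the line into finitely many intervals with rational endpoints, and a rational affine function on each. It need not be continuous, and different entries may use different functions. The main examples are $\relu(x)=\max(0,x)$ and $\trrelu(x)=\min(1,\relu(x))$.

A GNN is \emph{local} if all $G^\ell$ are zero, and \emph{outgoing-only} if it never aggregates over in-neighbors. We consider two extensions.
\begin{itemize}
\item A \emph{mean-max-GNN} may also add linear images of the entrywise maximum of $\xi^{\ell-1}$ over $N_\delta(v)$.
\item An \emph{attention-GNN} may add linear images of finitely many \emph{heads}
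\[
\sum_{u\in N_\delta(v)}e^{\sigma(u)}\xi^{\ell-1}(u)\Big/\sum_{u\in N_\delta(v)}e^{\sigma(u)},
\]
where the \emph{score} $\sigma(u)$ is a rational linear function of $\xi^{\ell-1}(u)$. Score $0$ gives the mean. We prove only a lower bound for this model, so such a simple form of score makes the result stronger.
\end{itemize}

\paragraph{Verification problems.} A GNN is \emph{satisfiable} if it accepts some vertex of some graph. It is \emph{universally satisfiable} if it accepts all vertices of some graph. Two GNNs are \emph{equivalent} if they accept the same vertices in all graphs. Each problem can be posed over all graphs or over undirected graphs.

In upper bounds for undirected graphs, we add together the matrices of the two directions. We then let $\Delta$ consist of a single direction, which is its own opposite. In lower bounds, we prove soundness for all graphs and construct undirected witnesses. In this way every proof covers both settings.

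\paragraph{Weighted graphs.} A \emph{weighted graph} has a positive rational weight $w(v,u)$ on each edge, symmetric in the undirected case. Local means and attention heads count each neighbor with the weight of its edge. Maxima and global means ignore the weights.

\begin{lemma}\label{lem:weights}
For every weighted graph there is an ordinary graph, with a map onto the weighted one, that preserves the features of all the GNNs above. It is undirected if the weighted graph is.
\end{lemma}

\begin{proof}
Scale the weights to be integers, and let $M\ge1$ be at least as large as all of them. Take vertices $(v,i)$ for $0\le i<M$, with the colors of $v$. For each edge $(v,u)$, put an edge from $(v,i)$ to $(u,j)$ whenever $(i+j)\bmod M<w(v,u)$. Then $(v,i)$ has exactly $w(v,u)$ out-neighbors above $u$, and $(u,j)$ has exactly $w(v,u)$ in-neighbors above $v$. By induction on layers, $(v,i)$ has the features of $v$.
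\end{proof}

So weighted graphs may be used as witnesses for both kinds of satisfiability.

\subsection{Summary of results}

Table~\ref{tab} compares our results with those for sums. All the lower bounds we prove hold for both $\relu$ and $\trrelu$.

\begin{table}[h]
\centering\small
\begin{tabular}{l|c|c|c}
Aggregation & Satisfiability, & Universal satisfiability, & Satisfiability,\\
 & local & local & with readout\\\hline
Sum, $\trrelu$~\cite{blt} & \textsc{PSpace}-complete & decidable & undecidable\\
Sum, $\relu$~\cite{blt} & undecidable & undecidable & undecidable\\\hline
Mean & \nexp-complete & undecidable & undecidable\\
 & (Theorems~\ref{thm:upper}, \ref{thm:lower}) & (Theorem~\ref{thm:global}) & (Theorem~\ref{thm:global})\\\hline
Mean and max & Hilbert's tenth over $\Q$ & undecidable & undecidable\\
 & (Theorem~\ref{thm:max}) & & \\\hline
Attention & undecidable & undecidable & undecidable\\
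 & (Theorem~\ref{thm:att}) & &
\end{tabular}
\caption{Verification on undirected graphs, or on directed graphs with both directions available.}\label{tab}
\end{table}

\section{Decidability for local GNNs with mean aggregation}\label{sec:upper}

In this section we prove our main result.

\begin{theorem}\label{thm:upper}
Satisfiability of local mean-GNNs is in \nexp, over all graphs and over undirected graphs. It is in \textsc{NP} when the number of layers is fixed.
\end{theorem}

Section~\ref{sec:rec} describes the possible histories by a recursion. The recursion contains a product of two unknowns, and Section~\ref{sec:lin} shows that its result is nevertheless defined by linear inequalities. Section~\ref{sec:small} extracts a small model.

\subsection{A recursive description of the history space}\label{sec:rec}

Fix a local mean-GNN $\cA$ with $L$ layers, and let $|\cA|$ be the size of its description. For $-1\le\ell\le L$, the \emph{$\ell$-history} of a vertex $v$ is
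\[
\hist_\ell(v)=(1,\xi^0(v),\dots,\xi^\ell(v))\in\Q^{D_\ell}.
\]
The leading $1$ will keep track of total weight. Put $D=D_L$. For $h\in\Q^{D_\ell}$ we write $h[-1],h[0],\dots,h[\ell]$ for its blocks, and $h|_j$ for the prefix that ends with $h[j]$. The \emph{$\ell$-history space} is the set of $\ell$-histories of all vertices in all input graphs.

For $S\subseteq\Q^d$, let $S^+$ consist of $0$ and the positive rational multiples of elements of $S$. Let $\cone(S)$ be the set of finite sums of elements of $S^+$. By Carath\'eodory's theorem, $d$ summands always suffice.

With one-way aggregation, the mean over the neighbors can be any convex combination of shorter histories. With two-way aggregation we must know which histories can be adjacent. We therefore define, along with the set $H_\ell$ of histories, a relation $R^\delta_\ell$. It should hold of $(h,g)$ when a vertex with $\ell$-history $h$ can have a $\delta$-neighbor with $(\ell-1)$-history $g$.

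\begin{definition}\label{def:rec}
Let $H_0=\{1\}\times\{0,1\}^n$ and $R^\delta_0=H_0\times\{(1)\}$. For $1\le\ell\le L$, $h\in\Q^{D_\ell}$ and $\eta\in\Delta$, let
\[
S_\eta(h)=\{g:(g,h|_{\ell-2})\in R^{\bar\eta}_{\ell-1}\},\qquad K_\eta(h)=\cone(S_\eta(h)).
\]
A \emph{profile} of $h$ is a family $(m_\eta)_{\eta\in\Delta}$ with $m_\eta\in K_\eta(h)$ and $m_\eta[-1]\in\{0,1\}$, such that $h|_0\in H_0$ and
\begin{equation}\label{eq:profile}
h[j]=f^j\Big(C^jh[j-1]+\sum_{\eta}A^j_\eta\, m_\eta[j-1]+\mathbf b^j\Big)\qquad(1\le j\le\ell).
\end{equation}
The set $H_\ell$ consists of the vectors that have a profile. The relation $R^\delta_\ell$ consists of the pairs $(h,g)$ such that $g\in S_\delta(h)$ and, for some profile of $h$ and some rational $\varepsilon>0$,
\[
m_\delta-\varepsilon g\in K_\delta(h).
\]
\end{definition}

All elements of $S_\eta(h)$ have leading entry $1$. So $m_\eta$ is either a convex combination of such elements, or $0$. The second case represents an empty neighborhood.

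\begin{lemma}\label{lem:sound}
In every input graph, $\hist_\ell(v)\in H_\ell$. If $u\in N_\delta(v)$, then $(\hist_\ell(v),\hist_{\ell-1}(u))\in R^\delta_\ell$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being immediate. Let $h=\hist_\ell(v)$. If $u\in N_\eta(v)$ then $v\in N_{\bar\eta}(u)$, so the induction hypothesis gives $\hist_{\ell-1}(u)\in S_\eta(h)$. Hence the means of $\hist_{\ell-1}$ over the sets $N_\eta(v)$ form a profile of $h$. For the second claim take $\varepsilon=1/|N_\delta(v)|$.
\end{proof}

\begin{lemma}\label{lem:tree}
Every $h\in H_L$ is the $L$-history of the root of a weighted tree of depth at most $L$, in which every vertex has at most $2D$ children.
\end{lemma}

\begin{proof}
We build the tree from the root down. A vertex $v$ at depth $L-\ell$ has \emph{rank} $\ell$. It carries a label $h_v\in H_\ell$, and its colors are given by $h_v[0]$. The root has label $h$. We maintain the following invariant: if the parent $p$ of $v$ is a $\delta$-neighbor of $v$, then $(h_v,g)\in R^\delta_\ell$ for $g=h_p|_{\ell-1}$.

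Let $v$ have rank $\ell\ge1$. By Definition~\ref{def:rec} and Carath\'eodory's theorem, there are a profile $(m_\eta)$ of $h_v$, a rational $\varepsilon>0$, and vectors $y_{\eta,i}\in S_\eta(h_v)^+$ such that
\begin{equation}\label{eq:split}
m_\delta=\varepsilon g+\sum_{i=1}^{D}y_{\delta,i},\qquad m_\eta=\sum_{i=1}^{D}y_{\eta,i}\quad(\eta\ne\delta).
\end{equation}
At the root we use the second equation for every $\eta$.

Write each nonzero $y_{\eta,i}$ as $\lambda g'$, where $\lambda>0$ and $g'\in S_\eta(h_v)$. Create a child with label $g'$ that is an $\eta$-neighbor of $v$. The invariant holds for it by the definition of $S_\eta(h_v)$. If $\eta=\delta$, give the new edge weight $w\lambda/\varepsilon$, where $w$ is the weight of the edge between $v$ and $p$. Otherwise give it weight $\lambda$. Since $m_\eta[-1]\in\{0,1\}$, the weighted mean of the labels of the $\eta$-neighbors of $v$, cut off after block $\ell-1$, is exactly $m_\eta$.

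We now show by induction on $j$ that $\xi^j(v)=h_v[j]$ for all $v$ of rank at least $j$. For $j=0$ this is the choice of colors. For $j\ge1$, all neighbors of $v$ have rank at least $j-1$. So the mean of $\xi^{j-1}$ over the $\eta$-neighbors is $m_\eta[j-1]$, and~\eqref{eq:profile} gives the claim.
\end{proof}

By Lemmas~\ref{lem:weights}, \ref{lem:sound} and~\ref{lem:tree}, the $L$-history space is exactly $H_L$.

\subsection{The history space is defined by linear inequalities}\label{sec:lin}

The product $\varepsilon g$ in Definition~\ref{def:rec} is not linear in the unknowns. We show that it matters only through finitely many signs.

\begin{definition}
Let $b\ge1$. A \emph{$b$-form} is an affine form on $\Q^d$ whose coefficients, including the constant, are integers of absolute value at most $2^b$. A \emph{$b$-cell} is a maximal set on which every $b$-form has constant sign. A set is \emph{$b$-simple} if it is a union of $b$-cells.
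\end{definition}

There are finitely many $b$-cells. Any Boolean combination of sign conditions on $b$-forms defines a $b$-simple set, however many conditions it has. We need two standard facts.

\begin{lemma}\label{lem:poly}
There is a polynomial $p$ such that the following hold for every $b$-simple $X\subseteq\Q^d$.
\begin{enumerate}
\item Every coordinate projection of $X$ is $p(d)b$-simple.
\item If $X$ is nonempty, it contains a point whose entries have at most $p(d)b$ bits.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider one cell. A cell is the set of rational points in the relative interior of a rational polyhedron. We use~\cite[Theorem 10.2]{schrijver}: in passing from defining inequalities to generating points and rays, or back, the maximal bit size of a single inequality or generator grows by a factor of at most $4d^2$.

For (1), project the generators and return to inequalities. Projection commutes with taking relative interiors, and a nonempty fiber over a rational point contains a rational point. For (2), choose at most $d+1$ generators that span the affine hull, average the points among them, and add the rays.
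\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:cone}
There is a polynomial $p'$ with the following property. Let $S\subseteq\{1\}\times\Q^{d-1}$ be $b$-simple, let $K=\cone(S)$, and let $b'=p'(d)b$. Then $S^+$ and $K$ are $b'$-simple. Moreover, for $g\in S$ and $m\in\Q^d$, the truth of
\[
\exists\varepsilon>0\quad m-\varepsilon g\in K
\]
depends only on the $b'$-cells of $m$ and $g$.
\end{lemma}

\begin{proof}
Suppose that $y$ has leading entry $y_0>0$. The sign of a $b$-form at $y/y_0$ is the sign of a linear $(b+1)$-form at $y$. Hence $S^+$ is $(b+1)$-simple. The set $K$ is a projection of
\[
\{(m,y_1,\dots,y_d):m=y_1+\dots+y_d,\ y_i\in S^+\},
\]
so Lemma~\ref{lem:poly} provides $p'$.

If $m-\varepsilon g\in K$ and $0<\varepsilon'<\varepsilon$, then $m-\varepsilon'g=(m-\varepsilon g)+(\varepsilon-\varepsilon')g\in K$. So the condition holds for some $\varepsilon$ exactly when it holds for all sufficiently small $\varepsilon$.

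Let $\varphi$ be a $b'$-form. Its linear part $\varphi_0$ is also a $b'$-form, and
\[
\varphi(m-\varepsilon g)=\varphi(m)-\varepsilon\varphi_0(g).
\]
For small $\varepsilon$, this has the sign of $\varphi(m)$ if $\varphi(m)\ne0$, and the sign of $-\varphi_0(g)$ otherwise. Thus the cell of $m-\varepsilon g$, for small $\varepsilon$, is determined by the cells of $m$ and $g$. That cell determines membership in $K$.
\end{proof}

\begin{theorem}\label{thm:cells}
There is a polynomial $\pi$ such that, with $b_\ell=\pi(|\cA|)^{\ell+1}$, the set $H_\ell$ is $b_\ell$-simple, and each $R^\delta_\ell$ is a union of products of two $b_\ell$-cells.
\end{theorem}

\begin{proof}
The case $\ell=0$ is clear. Let $\ell\ge1$ and $b=b_{\ell-1}$. Fix a $b$-cell $P\subseteq\Q^{D_{\ell-2}}$, and consider only vectors $h$ with $h|_{\ell-2}\in P$. By the induction hypothesis, $S_\eta(h)$ is the same $b$-simple set $S_\eta$ for all these $h$. By Lemma~\ref{lem:cone}, the cones $K_\eta=\cone(S_\eta)$ are $b'$-simple.

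Now fix a $b'$-cell $Q\subseteq S_\delta$. By the same lemma, the set
\[
M=\{m:\exists\varepsilon>0\ \ m-\varepsilon g\in K_\delta\}
\]
is $b'$-simple and is the same for all $g\in Q$.

Introduce variables for the arguments of the activation functions in~\eqref{eq:profile}. Consider the conditions that $h|_{\ell-2}\in P$, that $(m_\eta)$ is a profile of $h$, and that $m_\delta\in M$. They form a Boolean combination of linear inequalities in $O(D)$ variables. The coefficients have at most $b'+\mathrm{poly}(|\cA|)$ bits. By Lemma~\ref{lem:poly}, the projection $X_{P,Q}$ of the solution set to $h$ is $(\mathrm{poly}(|\cA|)\cdot b)$-simple. The polynomial here does not depend on $\ell$.

The relation $R^\delta_\ell$ is the union of the products $X_{P,Q}\times Q$, which proves the claim for it. For $H_\ell$, omit $Q$ and $M$.
\end{proof}

\subsection{Exponential tree model property}\label{sec:small}

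\begin{theorem}\label{thm:small}
If $\cA$ is satisfiable, then it accepts the root of a weighted tree of depth at most $L$, with at most $2D$ children per vertex, whose weights have $|\cA|^{O(L)}$ bits.
\end{theorem}

\begin{proof}
The accepting histories in $H_L$ form a nonempty $b_L$-simple set. By Lemma~\ref{lem:poly}, it contains a point $h$ with $|\cA|^{O(L)}$ bits. We run the construction of Lemma~\ref{lem:tree} on $h$ and control the choices.

Suppose that the labels of $v$ and of its parent have at most $s\ge b_L$ bits. The unknowns at $v$ are $\varepsilon$, the $m_\eta$, the $y_{\eta,i}$, and the arguments of the activation functions. Since $h_v$ and $g$ are now constants, \eqref{eq:split} is linear. The sets $S_\eta(h_v)^+$ are $(\mathrm{poly}(|\cA|)\cdot s)$-simple, by Theorem~\ref{thm:cells} and Lemma~\ref{lem:cone}. Hence so is the nonempty set of admissible choices at $v$. By Lemma~\ref{lem:poly}, some choice has $\mathrm{poly}(|\cA|)\cdot s$ bits. The same bound then holds for the labels of the children and for the numbers $\lambda$.

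After $L$ levels, all these numbers have $|\cA|^{O(L)}$ bits. Each edge weight is a product of at most $2L$ of them and their inverses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Guess a tree as in Theorem~\ref{thm:small} and evaluate $\cA$ on it. The degree is polynomial, so each layer multiplies the number of bits of a feature by at most a polynomial. The running time is $|\cA|^{O(L)}$. Correctness follows from Theorem~\ref{thm:small} and Lemma~\ref{lem:weights}.
\end{proof}

\begin{remark}
The proof uses nothing about $\{0,1\}^n$ except that it is defined by linear inequalities. It applies unchanged when the input features range over the rational points of any set given by a Boolean combination of rational linear inequalities, bounded or not.
\end{remark}

\section{\nexp-hardness for local GNNs with mean aggregation}\label{sec:lower}

\begin{theorem}\label{thm:lower}
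Satisfiability of local mean-GNNs is \nexp-hard, over all graphs and over undirected graphs. This holds with $\relu$ as the only activation, and with $\trrelu$ as the only activation.
\end{theorem}

We first set up some notation that will serve for all our reductions.

\subsection{Conditions that a GNN can test}\label{sec:cond}

A \emph{term} is a function on vertices built from color indicators and rational constants. It may use rational linear combinations, $\relu$, and the available aggregations, with maxima applied only to nonnegative terms. Terms are presented by circuits. No aggregation increases the largest absolute value of its input. So we can compute a number $B$, with polynomially many bits, that bounds all subterms in absolute value on all graphs.

\begin{lemma}\label{lem:test}
Given a nonnegative term $t$, we can construct in polynomial time a GNN that accepts exactly the vertices where $t=0$. It uses only the aggregations in $t$, and its number of layers is linear in the depth of $t$. Its activations can all be $\relu$, or all be $\trrelu$.
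\end{lemma}

\begin{proof}
Evaluate the circuit level by level. Store each subterm $s$ as the pair $\relu(s/B)$, $\relu(-s/B)$, and copy stored values to later layers. The last layer outputs $\relu(1/2-t)$. No argument of $\relu$ exceeds $1$, so $\trrelu$ can be used instead.
\end{proof}

A \emph{condition} is a statement $t=0$ for a nonnegative term $t$. Since $|s|=\relu(s)+\relu(-s)$, an equation between terms is a condition. So is a conjunction of conditions, by addition. If $\chi$ is a $0/1$-valued term, then
\[
\chi\cdot s=\relu(s-B(1-\chi))-\relu(-s-B(1-\chi))
\]
is a term. Hence we may define terms and conditions by cases according to $\chi$. A mean of nonnegative numbers vanishes only if they all vanish. So ``every $\delta$-neighbor with $\chi=1$ satisfies this condition'' is again a condition.

The \emph{kind} of a vertex is the first color it has, and a vertex with no color is \emph{blank}. The indicator of kind $i$ is the term $\relu(U_i-\sum_{j<i}U_j)$. Each reduction fixes a small rational $c>0$. For a set $\kappa$ of kinds, with indicator $\chi_\kappa$, we put
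\[
\sh\kappa t\,(v)=\frac1c\mean_{u\in N_\out(v)}\chi_\kappa(u)\,t(u).
\]
We define $\sh\kappa^-t$ in the same way using in-neighbors. The number $\sh\kappa1$ is the \emph{share} of $\kappa$. If the share is $1$, then $\sh\kappa t$ is the average of $t$ over the out-neighbors with kind in $\kappa$. If $t$ has a constant value $a$ on these neighbors, then $\sh\kappa t$ is $a$ times the share.

In an undirected tree we can prescribe shares freely. Suppose that each vertex assigns a positive rational to each of its neighbors, with total at most $1/c$. Attach a blank leaf to take up the remainder, and choose the edge weights from the root down. Then each neighbor contributes exactly its assigned number to the share of its kind. When we prescribe share $0$, we mean that the neighbor is omitted.

\subsection{Reduction from tiling}

We reduce from the following \nexp-complete problem; see~\cite{veb}. We are given a set of square tiles with edge labels in $\{0,\dots,q-1\}$, and a number $N$ in unary. Can a square of side $2^N$ be tiled so that adjacent tiles agree on their common edge, and all outer edges have label $0$?

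A vertex will represent a tiled square, and will read the boundaries of its four quadrants from its neighbors. The difficulty is that it sees only an average of what they hold. We place the legal values at extreme points of a convex set, and let each neighbor check the average against its own value.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A \emph{block of level $k$} is a correctly tiled square of side $2^k$. Read its horizontal sides from left to right and its vertical sides from top to bottom. Encode a side $w_1\cdots w_{2^k}$ as $\sum_iw_iq^{-i}\in[0,1)$. Let $z\in\Q^4$ list the codes of the four sides, and let $\varepsilon_k=q^{-2^k}$. The \emph{record} of the block is $(z,\|z\|^2,\varepsilon_k)$. Let $Q_k$ be the set of records of blocks of level $k$. Every element of $Q_k$ is an extreme point of the convex set
\[
\Pi_k=\{(z,y,\varepsilon_k):y\ge\|z\|^2\}.
\]

Take $c=1/32$. There are $21$ \emph{slots} $s$, each attached to a quadrant $j(s)\in\{1,2,3,4\}$, with $j(s)=s$ for $s\le4$. The kinds are $(k,s)$ for $1\le k\le N$, and $(0,s,\tau)$ for tiles $\tau$. We write $(0,s)$ for the set of kinds $(0,s,\tau)$. The first component of a kind is its \emph{level}. We define a condition $\mathsf{Good}_k$ and a tuple of terms $\rec_k$ with the following property in every graph:
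\begin{quote}
$(*)$\quad If $v$ has level $k$ and satisfies $\mathsf{Good}_k$, then $\rec_k(v)\in Q_k$.
\end{quote}
Let $\mathsf{Good}_0$ be true, and let $\rec_0$ be the record of the tile named in the kind. To pass from $k$ to $k+1$, put
\[
p_s=\sh{(k,s)}1,\qquad r_s=\sh{(k,s)}\rec_k,
\]
and define two conditions.
\begin{itemize}
\item $\mathsf{Read}$: all out-neighbors of level $k$ satisfy $\mathsf{Good}_k$, and $p_1=p_2=p_3=p_4=1$.
\item $\mathsf{Ack}$, at a vertex of kind $(k,s)$: all in-neighbors of level $k+1$ satisfy $\mathsf{Read}$, and
\[
\sh{\text{level }k+1}^-1=1,\qquad\sh{\text{level }k+1}^-r_{j(s)}=\rec_k.
\]
\end{itemize}
The condition $\mathsf{Good}_{k+1}$ requires $\mathsf{Read}$, and requires $\mathsf{Ack}$ of all out-neighbors of level $k$. It also contains some equations, given below.

\smallskip\noindent\textbf{Copying.} Let $v$ have level $k+1$ and satisfy $\mathsf{Good}_{k+1}$. Let $u$ be an out-neighbor of $v$ of kind $(k,s)$. We claim that $\rec_k(u)=r_{j(s)}(v)$.

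Every in-neighbor $v'$ of $u$ of level $k+1$ satisfies $\mathsf{Read}$. By $(*)$, the point $r_{j(s)}(v')$ is an average of elements of $Q_k$, so it lies in $\Pi_k$. By $\mathsf{Ack}$, the average of these points is $\rec_k(u)$. This belongs to $Q_k$, because $v$ satisfies $\mathsf{Read}$, and so it is an extreme point of $\Pi_k$. Therefore all the points $r_{j(s)}(v')$ equal $\rec_k(u)$. Since $v$ is one of the $v'$, the claim follows.

Consequently $r_1(v),\dots,r_4(v)\in Q_k$, and $r_s(v)=p_s(v)\cdot r_{j(s)}(v)$ for every slot $s$.

\smallskip\noindent\textbf{Arithmetic.} Include in $\mathsf{Good}_{k+1}$ the four equations saying that the quadrants $r_1,\dots,r_4$ agree on their common sides. They then form a block of level $k+1$, and we compute its record.

For $s>4$, including an equation $p_s=t$ makes the entries of $r_s$ equal to $t$ times the entries of $r_{j(s)}$. So each such slot multiplies a term by any entry of one quadrant. A side of the new block has code $x=a+\varepsilon_ka'$, where $a$, $a'$ and $\varepsilon_k$ are entries of quadrants. Four slots give, in turn,
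\[
\varepsilon_k\cdot a'\ \ (\text{and hence }x),\qquad x\cdot a,\qquad x\cdot a',\qquad(xa')\cdot\varepsilon_k.
\]
From these we obtain $x^2=xa+(xa')\varepsilon_k$. The four sides use $16$ slots, and the last slot gives $\varepsilon_{k+1}=\varepsilon_k^2$. This defines $\rec_{k+1}$ and establishes $(*)$. All the multipliers $t$ lie in $[0,1]$.

\smallskip\noindent\textbf{Correctness.} The GNN tests that the vertex has level $N$, that it satisfies $\mathsf{Good}_N$, and that the four side codes in $\rec_N$ are $0$. Its circuit has polynomial size. If it accepts a vertex, then a tiling exists by $(*)$.

Conversely, take a tiling and build an undirected tree whose root represents it. A vertex representing a block of level $k+1$ has one child of kind $(k,s)$ for each slot $s$. This child represents quadrant $j(s)$, and has the share demanded by the equation for $p_s$. Every vertex other than the root gives its parent share $1$. The shares at a vertex add up to at most $22<1/c$. By induction on $k$, each vertex of level $k$ satisfies $\mathsf{Good}_k$, and $\rec_k$ is the record of its block. Here $\mathsf{Ack}$ holds because the parent is the only neighbor one level up. So the root is accepted.
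\end{proof}

\begin{corollary}
For local mean-GNNs, over all graphs or over undirected graphs, satisfiability is \nexp-complete and equivalence is co-\nexp-complete.
\end{corollary}

\begin{proof}
Two GNNs can be run side by side, padding the shorter with identity layers. Step activations then detect the vertices where they disagree. Conversely, a GNN is unsatisfiable exactly when it is equivalent to one that accepts nothing.
\end{proof}

\section{Undecidability with global constraints or attention}\label{sec:undec}

The two results of this section use the same encoding of two-counter machines, which we describe first.

\subsection{Encoding two-counter machines by rules}

A two-counter machine starts in state $q_0$ with both counters zero. Each state carries one of three instructions: increment a counter, test a counter and decrement it if it is positive, or halt. Whether such a machine halts is undecidable~\cite{minsky}. We store a configuration in a single rational number. As in~\cite{lmss}, we replace zero tests by side computations.

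A \emph{fact} is a pair $(s,z)$, where $s$ is a state and $z$ is a positive rational. A \emph{rule} has a state $s$ as its \emph{head}, and is final or binary. A \emph{final} rule justifies $(s,1)$ without premises. A \emph{binary} rule
\[
s\Leftarrow(s_1,\alpha_1),(s_2,\alpha_2)
\]
justifies $(s,z)$ from the premises $(s_1,\alpha_1z)$ and $(s_2,\alpha_2z)$.

Associate the primes $2$ and $3$ with the two counters, and let $T=\{2,3,5\}$. To the states of the machine we add a \emph{check state} $k_P$ for each nonempty $P\subseteq T$. The rules are as follows.
\begin{itemize}
\item For $k_P$: a final rule, and $k_P\Leftarrow(k_P,p),(k_P,p)$ for each $p\in P$.
\item If $q$ increments counter $p$ and moves to $q'$: the rule $q\Leftarrow(q',1/(5p)),(k_T,1)$.
\item If $q$ moves to $q'$ when counter $p$ is zero, and otherwise decrements it and moves to $q''$: the rules $q\Leftarrow(q',1/5),(k_{T\setminus\{p\}},1)$ and $q\Leftarrow(q'',p/5),(k_T,p)$.
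\item If $q$ halts: the rule $q\Leftarrow(k_T,1),(k_T,1)$.
\end{itemize}
Note that the second premise of every binary rule has a check state. A finite set of facts is \emph{closed} if it contains $(q_0,1)$, and each of its facts is justified from premises in the set.

\begin{lemma}\label{lem:rules}
The machine halts if and only if there is a closed set. If there is one, then there is one in which all numbers are at most $1$.
\end{lemma}

\begin{proof}
Encode the configuration with state $q$ and counters $a,b$, at time $t$, as $(q,2^{-a}3^{-b}5^{-t})$.

Suppose that $(k_P,z)$ belongs to a closed set. Following premises increases $z$, so we must reach the final rule. Hence $1/z$ is a product of primes from $P$. It follows that the code of a configuration in a test state can be justified only by the rule that matches the counter. By induction, a closed set contains the codes of all configurations in the run. These codes are distinct, so the run is finite.

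Conversely, take the codes of a finite run. Add the facts $(k_P,1/m)$, where $m$ ranges over the products of primes from $P$ up to a large enough bound. The result is closed.
\end{proof}

\subsection{Universal satisfiability and global readout}\label{sec:global}

\begin{theorem}\label{thm:global}
Universal satisfiability of local mean-GNNs is undecidable. So is satisfiability of mean-GNNs with a single global readout. Both hold over all graphs and over undirected graphs, for outgoing-only GNNs with a fixed number of layers, and with $\relu$ or $\trrelu$ activations.
\end{theorem}

A vertex will represent a number $z$ by the point $(z,z^2)$ on a parabola. The GNN cannot compute $z^2$. However, the check states force every vertex to lie on or above the parabola, and this suffices for exact copying.

\begin{proof}
Take $c=1/16$. There are two \emph{marker} kinds $X$ and $Y$, and we put $x=\sh X1$ and $y=\sh Y1$. The \emph{rule kinds} are the triples $(\rho,i,j)$, where $\rho$ is a rule, $i\in\mathbb Z/3$ and $j\in\{1,2,3\}$. The \emph{$j'$-successors} of a vertex of kind $(\rho,i,j)$ are its out-neighbors whose kind has the form $(\rho',i+1,j')$.

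We define a condition $\mathsf{Ok}$. At a vertex without a rule kind, it says that the fraction of out-neighbors with a rule kind is $1$. At a vertex $v$ of kind $(\rho,i,j)$, it says the following.
\begin{enumerate}
\item The $3$-successors have share $1$. If $j=3$, then $\rho$ has head $q_0$ and $x=y=1$.
\item If $\rho$ is final, then $x=y=1$.
\item If $\rho$ is $s\Leftarrow(s_1,\alpha_1),(s_2,\alpha_2)$, then for $j'=1,2$ the $j'$-successors have share $1$, and their rules all have head $s_{j'}$. The averages of $x$ and $y$ over them are $\alpha_{j'}x(v)$ and $\alpha_{j'}^2y(v)$.
\end{enumerate}
The condition has constant depth and uses only out-neighbors. One global mean expresses that all vertices satisfy it. By Lemmas~\ref{lem:test} and~\ref{lem:rules}, it suffices to show that $\mathsf{Ok}$ holds throughout some graph if and only if there is a closed set.

\smallskip\noindent\textbf{Suppose that all vertices of a graph satisfy $\mathsf{Ok}$.} Some vertex has a rule kind. By (1), some vertex has head $q_0$ and $x=y=1$. Let $d=y-x^2$. If $v$ has a binary rule, then (3) and Jensen's inequality give
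\begin{equation}\label{eq:jensen}
\text{average of $d$ over the $j'$-successors of $v$}\ \le\ \alpha_{j'}^2\,d(v).
\end{equation}
Equality holds only if $x$ is constant on these successors.

Among the vertices whose head is a check state, take one that minimizes $d$. If $d<0$ there, then its rule is binary by (2), and $\alpha_1>1$. By~\eqref{eq:jensen}, some successor has a check state and a smaller value of $d$, which is impossible. So $d\ge0$ at all check states. Applying~\eqref{eq:jensen} with $j'=2$ gives $d\ge0$ at all vertices with a rule kind.

Now let $v$ have a binary rule and $d(v)=0$. Both sides of~\eqref{eq:jensen} must be $0$. Hence every $j'$-successor has $d=0$ and $x=\alpha_{j'}x(v)$. It follows that the facts $(\text{head of }v,\ x(v))$, for vertices $v$ with a rule kind, $d(v)=0$ and $x(v)>0$, form a closed set.

\smallskip\noindent\textbf{Suppose that $F$ is a closed set}, with all numbers at most $1$. For each $e\in F$ choose a rule $\rho_e$ that justifies it within $F$. If $\rho_e$ is binary, let $e_1$ and $e_2$ be the premises. Let $e_0=(q_0,1)$. Take vertices $(e,i,j)$ for $e\in F$ and $j\in\{1,2\}$, and vertices $(e_0,i,3)$. Give $(e,i,j)$ the kind $(\rho_e,i,j)$. Draw an arc from it to $(e_0,i+1,3)$. If $\rho_e$ is binary, also draw arcs to $(e_1,i+1,1)$ and $(e_2,i+1,2)$.

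We turn the arcs into undirected weighted edges. At most three arcs leave each vertex, and $6c<1$. So the system
\[
W(v)=1+2c\sum_{u\to v}W(u)
\]
has a unique solution, which is positive and rational. Replace each arc $u\to v$ by an undirected edge of weight $cW(u)$. To a vertex $v$ that represents the number $z$, attach leaves of kinds $X$ and $Y$, with weights $czW(v)$ and $cz^2W(v)$.

The total weight at $v$ is now at most $5cW(v)+W(v)/2<W(v)$. Attach a blank leaf that brings it to $W(v)$. Arcs entering $v$ come from the previous residue modulo $3$, so their sources are not successors of $v$. Thus each successor has share $1$, and $(x,y)=(z,z^2)$. All vertices satisfy $\mathsf{Ok}$.
\end{proof}

\subsection{Softmax attention}

\begin{theorem}\label{thm:att}
Satisfiability of local attention-GNNs is undecidable. This holds over all graphs and over undirected graphs, for outgoing-only GNNs with a fixed number of layers, and with $\relu$ or $\trrelu$ activations.
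\end{theorem}

The small model of Section~\ref{sec:upper} exists because finitely many means retain little information about a neighborhood. In contrast, one attention head can compare two whole distributions.

\begin{lemma}\label{lem:balance}
Let $\sigma$ and $\beta$ be rational-valued terms. In an attention-GNN, the following is a condition on $v$: for every rational $s$, the sum of $w(v,u)\beta(u)$ over the out-neighbors $u$ with $\sigma(u)=s$ is zero.
\end{lemma}

\begin{proof}
The head with score $\sigma$, applied to $\beta$, vanishes exactly when $\sum_uw(v,u)\beta(u)e^{\sigma(u)}=0$. By Hermite's theorem $e$ is transcendental, and hence so is $e^{1/m}$ for every positive integer $m$. Therefore the numbers $e^s$, for distinct rationals $s$, are linearly independent over $\Q$.
\end{proof}

We say that $v$ \emph{balances} $(\sigma,\beta)$ when this condition holds. We use it to place an entire closed set among the neighbors of one vertex.

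\begin{proof}[Proof of Theorem~\ref{thm:att}]
Take $c=1/4$. The kinds are a marker $X$, a kind $\mathsf{start}$, the kinds $(0,\rho)$ for all rules $\rho$, and the kinds $(1,\rho)$ and $(2,\rho)$ for binary rules $\rho$. Let $z=\sh X1$. This term is rational-valued and lies in $[0,4]$.

Number the rules and the states, and write $[i,a]=21i+a$. This encoding is injective for $0\le a\le20$, and all factors in our rules are at most $5$. The GNN tests the following at $v$. In each item, $\sigma=\beta=0$ on the kinds that are not mentioned.
\begin{enumerate}
\item The kind $\mathsf{start}$ has share $1$.
\item Every out-neighbor of kind $(0,\rho)$, with $\rho$ final, has $z=1$.
\item For $j=1,2$, the vertex $v$ balances the following pair. For binary $\rho$, put $\sigma=[\rho,z]$ on the kinds $(0,\rho)$ and $(j,\rho)$. Put $\beta=1$ on the former and $\beta=-1$ on the latter.
\item The vertex $v$ balances the pair given by
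\[
(\sigma,\beta)=\begin{cases}
([\text{head of }\rho,\ z],\ 4)&\text{on kind }(0,\rho),\\
([s_j,\alpha_jz],\ -1)&\text{on kind }(j,\rho),\text{ where $\rho$ is }s\Leftarrow(s_1,\alpha_1),(s_2,\alpha_2),\\
([q_0,1],\ -1)&\text{on kind }\mathsf{start}.
\end{cases}
\]
\end{enumerate}

\smallskip\noindent\textbf{Suppose that $v$ is accepted.} Let $F$ consist of the facts $(\text{head of }\rho,\ z(u))$, for out-neighbors $u$ of kind $(0,\rho)$ with $z(u)>0$. In (4), each negative contribution must be canceled by a neighbor of some kind $(0,\rho)$ with the same score. So (1) gives $(q_0,1)\in F$.

Consider a neighbor $u$ that contributes a fact to $F$. If its rule $\rho$ is final, the fact is justified by (2). If $\rho$ is binary, then by (3) there are neighbors of kinds $(1,\rho)$ and $(2,\rho)$ with the same value of $z$. By (4), both premises belong to $F$. Thus $F$ is closed.

\smallskip\noindent\textbf{Suppose that $F$ is closed}, with all numbers at most $1$. Choose justifying rules $\rho_e$ as before. Let $J(e,e')\in\{0,1,2\}$ be the number of premises of $e$ that equal $e'$, and let $\iota$ be the indicator vector of $(q_0,1)$. The row sums of $J$ are at most $2$. Hence
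\[
4\mu=\iota+\mu J
\]
has a nonnegative rational solution $\mu$, whose entries add up to at most $1/2$.

Give a blank root one child of kind $\mathsf{start}$, with share $1$. For each $e\in F$, give it a child of kind $(0,\rho_e)$, and children of kinds $(1,\rho_e)$ and $(2,\rho_e)$ if $\rho_e$ is binary. Each of these has share $\mu(e)$. Each gives its parent share $1$, and has a marker leaf that makes $z$ equal to the number in $e$. The shares at every vertex add up to at most $5/2<1/c$. Items (1)--(3) hold at the root by construction, and (4) is the equation for $\mu$.

The theorem now follows from Lemmas~\ref{lem:test} and~\ref{lem:rules}.
\end{proof}

\section{Mean with maximum, and Hilbert's tenth problem over the rationals}\label{sec:max}

\emph{Hilbert's tenth problem over $\Q$} asks whether a given polynomial with integer coefficients has a rational zero.

\begin{theorem}\label{thm:max}
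Satisfiability of local mean-max-GNNs and Hilbert's tenth problem over $\Q$ are reducible to each other by computable many-one reductions. This holds over all graphs and over undirected graphs. The reduction to satisfiability produces outgoing-only GNNs with $\relu$ or $\trrelu$ activations.
\end{theorem}

Small tree models still exist, so the only unknowns are boundedly many rational weights. But a maximum can force neighbors to agree on an arbitrary value, and a mean then multiplies that value by a share.

\begin{proof}
\textbf{From GNNs to equations.} Suppose that $\cA$ accepts a vertex $v$ of a graph. We use the notation for histories from Section~\ref{sec:rec}. We build a weighted tree whose vertices are copies of vertices of the graph, starting with a copy of $v$ of rank $L$.

Consider a copy of $u$ of rank $\ell\ge1$, and a direction $\eta$. For each entry of $\hist_{\ell-1}$, select an element of $N_\eta(u)$ that maximizes it, if there is one. If the parent is an $\eta$-neighbor of this copy, also select the vertex that the parent copies. Give the selected vertices weight $1$. By Carath\'eodory's theorem, the sum of $\hist_{\ell-1}$ over the remaining elements of $N_\eta(u)$ is a positive rational combination of at most $D$ of them. Select these too, with their coefficients as weights.

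The selected vertices have the same weighted mean and the same maxima as $N_\eta(u)$. The parent stands for the vertex that it copies. For every other selected vertex create a child of rank $\ell-1$, and scale the weights as in Lemma~\ref{lem:tree}. As in that lemma, induction on $j$ shows that every copy of rank at least $j$ has the same $j$-history as its original.

So $\cA$ is satisfiable if and only if it accepts the root of a weighted tree of depth at most $L$, with at most $4D+2$ children per vertex. There are finitely many colored trees of this form. For each, the existence of suitable weights is an existential sentence over $(\Q,+,\cdot,<)$, with variables for the weights and the features. We turn the disjunction of these sentences into one polynomial equation in the usual way. Nonnegative rationals are sums of four squares, and $a\ne0$ means $\exists a'\,(aa'=1)$. Conjunctions become sums of squares, and disjunctions become products.

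\smallskip\noindent\textbf{From equations to GNNs.} We first make the variables bounded, by a known reduction to homogeneous equations; see~\cite{mat}. Given $P(x_1,\dots,x_k)$, let $\tilde P(x_0,\dots,x_k)$ be its homogenization, and consider the system
\[
\tilde P=0,\qquad u^2-2v^2=x_0^2,\qquad x_1^2+\dots+x_k^2+w_1^2+\dots+w_4^2=u^2.
\]
If a rational solution has $x_0=0$, then $u=v=0$, and all variables vanish. So a nonzero solution gives a rational zero of $P$. Conversely, a rational zero extends to a solution with $x_0=1$. Indeed, Pell's equation has solutions with arbitrarily large $u$, and Lagrange's theorem supplies the $w_i$.

Rename the variables $t_1,\dots,t_m$. By homogeneity, a nonzero solution can be scaled so that $\sum_i|t_i|=1$. Write $t_i=a_i-a_{m+i}$, where we may take all $a_i$ in $[0,1]$. It suffices to let a GNN guess rationals $a_1,\dots,a_{2m}$ and obtain given monomials in them as terms. The equations, and the normalization $\sum_i|a_i-a_{m+i}|=1$, are then conditions.

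The kinds are a marker $X$ and some number $M$ of slots, and $c=1/(M+2)$. Let $z=\sh X1\in[0,1/c]$. Each slot is attached to an index $i\le2m$, and $\kappa_i$ is the set of slots attached to $i$. One slot $s_i\in\kappa_i$ is required to have share $1$, and we put $a_i=\sh{s_i}z$. We also require
\[
\max_{u\in N_\out(v)}\chi_{\kappa_i}(u)\,z(u)=a_i(v),\qquad\max_{u\in N_\out(v)}\chi_{\kappa_i}(u)\,(1/c-z(u))=1/c-a_i(v).
\]
These equations say that $z=a_i(v)$ at all out-neighbors with kind in $\kappa_i$. So if a slot $s\in\kappa_i$ is required to have share $t$, then $\sh sz=t\,a_i$. Using one slot for each multiplication, we obtain all the monomials.

An accepted vertex yields a nonzero rational solution. Conversely, given a solution with all $a_i\in[0,1]$, all the required shares lie in $[0,1]$. They are realized by an undirected tree with one child of the root for each slot, and marker leaves below these children.
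\end{proof}

\section{Discussion}\label{sec:discuss}

The method of describing history spaces in linear arithmetic reaches further for means than for sums. It survives aggregation in both directions, because the weight of a single neighbor can be diluted until only signs matter. The resulting border of decidability also differs from the one in~\cite{blt}. For sums, much depends on whether the activation is bounded. For means, $\relu$ and truncated $\relu$ behave alike, and what matters is whether a constraint is imposed at one vertex or at all of them.

Our results have some limits. The hardness proof in Section~\ref{sec:lower} uses both directions, so for outgoing-only local mean-GNNs on directed graphs we claim only the upper bound. All our lower bounds rely on exact arithmetic and on acceptance at the threshold. They say nothing about finite precision, or about verification with a margin. We have not treated the symmetric degree normalization of graph convolutional networks, or mean aggregation with smooth activations. Finally, Theorem~\ref{thm:max} is an equivalence: it transfers any answer to Hilbert's tenth problem over $\Q$, but does not supply one.

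\end{document}
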